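# Network MIMO versus Interference Alignment: A Square-Root Law for the Cluster Size under Finite Channel Coherence

Claude

*Autonomous unpublished manuscript*

**Abstract**

A cluster of base stations can remove inter-cell interference by joint transmission (network MIMO), which requires sharing the users' data, or by interference alignment, which does not. When channel knowledge is free, alignment loses only a factor of two in degrees of freedom, for any cluster size. We show that the loss is unbounded when channel knowledge has to be acquired. We consider $B$ cells with $N$ transmit and $N$ receive antennas each, arbitrary pathloss, and Rayleigh block fading with coherence length $T$. Without data sharing, the degrees of freedom per antenna tend to zero as $B/\max\{1,\sqrt{T/N}\}$ grows. This converse holds for all codes, linear or not, even if the base stations know every channel noncausally and each receiver knows its own channels. Ergodic alignment with explicit training shows that the threshold $\sqrt{T/N}$ is exact up to a constant factor. Network MIMO, in contrast, remains efficient up to a cluster size of order $T/N$. The limitation lies at the receivers: alignment is useful only if each of them obtains side information comparable in size to the channel matrix of the whole cluster.

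## I. INTRODUCTION

Network MIMO turns a cluster of base stations (BSs) into one distributed antenna array [1], [2]. Its gain is limited by the cost of learning the channel. Huh, Tulino and Caire [3] quantified this cost for zero-forcing beamforming with downlink training. They found that the cluster sum rate peaks when the number of jointly processed antennas is about half the coherence length, in agreement with the noncoherent MIMO result of [4]. They closed by asking whether joint transmission is worth its complexity.

The answer depends on what can be done without it. In [3], BSs that do not share data treat each other's signals as noise. Far stronger strategies exist. Interference alignment, in its vector-space [5], ergodic [6] and number-theoretic [7] forms, gives every cell half of its interference-free degrees of freedom (DoF), with no data sharing and for any number of cells. If this survived the cost of channel acquisition, network MIMO would be worth at most a factor of two at high signal-to-noise ratio (SNR).

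These schemes assume that each receiver knows the channels of the other receivers, or equivalent information about where its interference lies. Sending that information is expensive, but a better code might not need it. The BSs could use their own channel knowledge to place the interference where the receivers expect it, or the receivers could decode blindly. We prove that no code can do this. Specifically:

1. Without data sharing, a constant fraction of the interference-free DoF can be retained only if $B=O(\max\{1,\sqrt{T/N}\})$. This holds for all codes and with perfect noncausal channel state information at the transmitters (CSIT).
2. The threshold is attained with all training overhead included. Hence, for $\sqrt{T/N}\ll B\ll T/N$, network MIMO keeps almost all the DoF and every scheme without data sharing loses almost all of them.
3. To move the threshold by means of side information, a receiver needs order $(BN)^2$ symbols of it per block. In particular, for fixed $T$, the $B$-user interference channel with perfect CSIT and only local channel knowledge at the receivers has $o(B)$ DoF.

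Earlier studies of alignment overhead analyze particular training and feedback schemes [8], [9]. The collapse of DoF proved in [10] is caused by imperfect CSIT, whereas CSIT is perfect here. The bounds of [11] concern vector-space schemes with limited channel diversity. The saturation results of [12], [13] concern very large networks whose receivers do not know their own channels. To our knowledge, no converse for general codes has accounted for a receiver's ignorance of the *other* receivers' channels.

Additive combinatorics was applied to interference channels in [14], [15]. We borrow four known tools: conditioning on a few exchangeable variables to make the others nearly independent [16], entropy inequalities for sums [17], [18], the entropic Balog–Szemerédi–Gowers argument [18], [19], and the pigeonhole construction of quotients from sum-product theory [20]. The forms that we need are proved below, except for two standard inequalities stated in Appendix B.

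Section II defines the system, Section III proves the converse, and Section IV gives the matching achievable results. Section V concludes. The proofs of the auxiliary results are in the appendices.

## II. SYSTEM MODEL

### A. System Setup

There are $B$ cells. BS $m$ has $N$ antennas and a message $W_m$ for receiver $m$, which also has $N$ antennas. The messages are independent and uniform. A codeword spans $n$ fading blocks of $T$ channel uses. In block $t$,

$$Y_k[t]=\sum_{m=1}^B H_{k,m}[t]\,X_m[t]+Z_k[t], \tag{1}$$

where $X_m[t],Y_k[t],Z_k[t]\in\mathbb C^{N\times T}$ and the noise entries are i.i.d. $\mathcal{CN}(0,1)$. The entries of the $N\times N$ matrices $H_{k,m}[t]$ are independent, zero-mean and circularly symmetric Gaussian. Their variances are arbitrary positive pathloss coefficients that do not depend on $t$.

The power constraint is $\mathbb E\sum_t\|X_m[t]\|^2\le nTP$. We write $\|\cdot\|$ for the Frobenius norm, $*$ for the conjugate transpose, and use natural logarithms. With $C_{\rm sum}(P)$ the sum capacity per channel use, the DoF per antenna are

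$$d=\limsup_{P\to\infty}\frac{C_{\rm sum}(P)}{BN\log P}. \tag{2}$$

An upper bound for this system also applies when each receiver is replaced by $N$ separate single-antenna users.

### B. Channel Knowledge

*1) Genie-aided system:* Let $\Omega_k$ consist of $H_{k,1},\dots,H_{k,B}$ over all blocks, together with an auxiliary variable $\Xi_k$. The variables $\Xi_k$ are independent of each other and of the channels, noises and messages. Put $\Omega=(\Omega_1,\dots,\Omega_B)$.

BS $m$ transmits an arbitrary function of $(W_m,\Omega)$. Receiver $k$ knows $\Omega_k$. It is also given a discrete function $\Phi_k$ of $\Omega$, with entropy at most $s\,n\log P$, that is, $s$ symbols of side information per block. We denote (2) by $d_{\rm genie}(s)$.

*2) Frequency division duplexing (FDD) system:* No node knows the fading in advance. Each block starts with one pilot per active antenna. As in [3], the receivers return their pilot observations to the BSs over an ideal, instantaneous feedback link. We denote (2) by $d_{\rm fdd}$. Taking $\Xi_k$ to be the pilot noise shows that $d_{\rm fdd}\le d_{\rm genie}(0)$.

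When every BS of the FDD system knows all the messages, we write $d_{\rm net}$.

## III. LARGE CLUSTERS WITHOUT DATA SHARING

### A. Main Result

*Theorem 1:* For every integer $q\ge1$ there is a constant $C_q\le\exp(\exp(cq^2))$, with $c$ absolute, such that

$$B\ge C_q\quad\text{and}\quad (BN)^2\ge C_q\,(NT+s) \tag{3}$$

imply $d_{\rm genie}(s)\le 5/q$. The constant does not depend on $N$, $T$, $s$ or the pathloss.

The second condition compares the number of channel coefficients in a block with the number of symbols that one receiver observes.

The proof has three parts. First, a receiver that decodes can tolerate an artificial noise that hides its interferers, and the law of this noise has a short description. Second, the noises of a few receivers confine each BS to a signal law that is hidden at most other receivers. Third, these laws carry little information about the channels of the other receivers. Interference that stays aligned under such channels stays aligned under every channel, and so it also hides the desired signal.

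### B. Visibility of a Signal in Noise

A *signal* is an $n$-tuple of $N\times T$ matrices. A *multiplier* is an $n$-tuple of $N\times N$ matrices, which acts on signals blockwise from the left.

We compute with probability laws of signals. The sum $U+V$ is the law of the sum of independent samples, $\rho U$ is the image of $U$ under $\rho$, and $U$ is *symmetric* if $-U=U$. Laws and multipliers may themselves be random. For example, in this section $X_m$ denotes the conditional law of the codeword of BS $m$ given $\Omega$.

Let $Z$ be standard Gaussian noise and $\nu=nNT\log P$. Define

$$\mathcal I(U)=\frac{\mathbb E\,I(U;U+Z)}{\nu},\qquad D(U|V)=\frac{\mathbb E\,I(U;U+V+Z)}{\nu}=\mathcal I(U+V)-\mathcal I(V). \tag{4}$$

The mutual information is computed for the realized laws and then averaged over the realization. A small $D(U|V)$ means that the noise $V$ hides $U$.

The terms $O(\cdot)$ and $o(\cdot)$ refer to $P\to\infty$ with the system and the parameters of the proof fixed. They are uniform in $n$ and in the code. We call a multiplier $\rho$, or a law $U$, *tame* if

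$$\mathbb E\sum_t\log(1+\|\rho[t]\|^2)=O(n),\qquad\text{respectively}\qquad \mathbb E\sum_t\log\Big(1+\frac{\mathbb E_U\|U[t]\|^2}{P}\Big)=O(n).$$

The channels, their inverses and the laws $X_m$ are tame. Sums and products of tame objects are tame.

*Lemma 1:* The following rules hold.

a) $D(U|V+V')\le D(U|V)\le\mathcal I(U)$, and $D(U|V)\le D(U+U'|V)\le D(U|V)+D(U'|V)$.

b) $D(U|S)\le D(U|V)+D(V|S)$.

c) If $U$ is tame, an event $\mathcal E$ contributes at most $\mathbb P(\mathcal E)+o(1)$ to the expectation defining $\mathcal I(U)$. In particular, $\mathcal I(U)\le1+o(1)$.

d) If $\rho$ is tame, then $D(\rho U|\rho V)\le D(U|V)+o(1)$. In particular, $\mathcal I(\rho U)\le\mathcal I(U)+o(1)$.

e) If $S$ is symmetric, then $D((\rho-\rho')V\,|\,S+S)\le D(\rho V|S)+D(\rho'V|S)+o(1)$.

f) If $V$ is tame, then $\mathcal I(V)\le\mathcal I(\rho V)+\ell(\rho)+o(1)$, where

$$\ell(\rho)=\frac{1}{nN\log P}\,\mathbb E\sum_t\log\det\!\big(\mathbf I+(\rho[t]^*\rho[t]+\mathbf I/P)^{-1}\big). \tag{5}$$

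*Proof:* See Appendix A. ∎

### C. Three Auxiliary Results

Fix a sequence of reliable codes with rates $R_1,\dots,R_B$. Take $n$ large enough that the error term in Fano's inequality is $o(\nu)$.

*Lemma 2:* Let $L\ge1$ be an integer, let $Q=6L2^L(2^L+1)+1$, and suppose $B>Q$. For each $k$ there are a random variable $\Theta_k$ and a tame symmetric law $S_k$, determined by $\Theta_k$, such that

$$\frac1B\sum_{m=1}^B D(H_{k,m}X_m|S_k)\le\frac{30}{L}+\frac{Q+1}{B}+o(1), \tag{6}$$

$$D(H_{k,k}X_k|S_k)\ge\frac{R_k}{N\log P}-\frac{30}{L}-o(1). \tag{7}$$

The variable $\Theta_k$ consists of $\Omega_k$, a list of indices independent of $\Omega$, and a discrete variable of entropy at most $(3QNT+s)\,n\log P$.

*Proof:* See Appendix B. ∎

We call $\Theta_k$ the *header* of receiver $k$. The headers are generated independently given $\Omega$.

*Lemma 3:* Let $k_1,\dots,k_J,k$ be i.i.d. uniform on $\{1,\dots,B\}$ and independent of everything above. There are tame symmetric laws $G_1,\dots,G_B$, generated from $(k_i,\Theta_{k_i})_{i\le J}$ and independent randomness, such that for every $m$

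$$D(H_{k,m}G_m|S_k)\le 2/J+o(1), \tag{8}$$

$$D(X_m|G_m)\le\sum_{i=1}^J D(H_{k_i,m}X_m|S_{k_i})+o(1). \tag{9}$$

*Proof:* See Appendix C. ∎

*Lemma 4:* Let $S$ and $V$ be tame laws, measurable with respect to a $\sigma$-field $\mathcal F$, with $S$ symmetric. Let $\Lambda$ be a multiplier with $\mathbb E\|\Lambda\|^2=O(n)$ and differential entropy

$$h(\Lambda|\mathcal F)\ge-\delta\,nN^2\log P-O(n).$$

Put $\sigma=D(\Lambda V|S)+D(S|\Lambda V)$. Then, for every fixed $\eta>0$ and every tame multiplier $\xi$, however it depends on the other variables,

$$D(\xi S|S)\le9\sigma+2\delta/\eta+\eta/4+o(1). \tag{10}$$

*Proof:* See Appendix D. ∎

### D. Proof of Theorem 1

Set

$$\eta=q^{-2},\qquad L'=19q^2,\qquad J=q2^{L'},\qquad L=30q(J+1),$$

and apply Lemmas 2 and 3. Draw further indices $m_1,\dots,m_{2^{L'}}$ and $r_1,\dots,r_q$, i.i.d. uniform on $\{1,\dots,B\}$ and independent of everything else. All expectations include the indices.

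*1) Saturating the interference:* The function

$$\varphi(M)=\mathcal I\Big(\sum_{i\le M}H_{k,m_i}G_{m_i}\Big)$$

is nondecreasing and at most $1+o(1)$. Hence some $M\in\{1,2,4,\dots,2^{L'-1}\}$ satisfies $\varphi(2M)-\varphi(M)\le1/L'+o(1)$. Let $S$ be the sum of the first $M$ terms and $S'$ the sum of the next $M$. Both laws are tame and symmetric. Since the indices are exchangeable,

$$D(S|S')=D(S'|S)\le\frac1{L'}+o(1),\qquad D(H_{k,r_i}G_{r_i}|S)\le\frac1{L'}+o(1). \tag{11}$$

*2) The law $S$ is nearly invariant under all multipliers:* Let $\mathcal E$ be the event that $k\notin\{k_1,\dots,k_J\}$ and that $m_1,\dots,m_{2M}$ are distinct. Then $\mathbb P(\mathcal E^c)\le(J+4^{L'})/B$. On $\mathcal E$, put

$$\Lambda=H_{k,m_{M+1}},\qquad u_i=\Lambda^{-1}H_{k,m_i}\ \ (M<i\le2M),\qquad V=\sum_{M<i\le2M}u_iG_{m_i},$$

so that $S'=\Lambda V$. Let $\mathcal F$ be generated by the indices, the headers $\Theta_{k_1},\dots,\Theta_{k_J}$, the laws $G_m$, the matrices $H_{k,m_1},\dots,H_{k,m_M}$, and the ratios $u_i$.

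Without the headers and the $G_m$, the conditional entropy of $\Lambda$ is at least $-O(n)$. Indeed, in each block the pair formed by $\Lambda$ and the nontrivial ratios has finite differential entropy, because the Jacobian is a power of $|\det\Lambda[t]|$. The entropy of the ratios is bounded above, because they have a finite logarithmic moment.

Given the headers, the $G_m$ carry no further information about the channels. Conditioning on $\mathcal F$ therefore lowers the entropy by at most the mutual information between the $J$ headers and the $2M$ selected channels.

To bound this information, fix $k_1,\dots,k_J$ and consider all channels $H_{k',m}$ with $k'\notin\{k_1,\dots,k_J\}$. By Lemma 2, their mutual information with the headers is at most $J(3QNT+s)n\log P$. Expand it by the chain rule. Since these channels are independent, the information about any subfamily is at most the sum of the corresponding terms. Each channel is selected with probability at most $2M/B^2$. Thus, conditionally on $\mathcal E$, the hypothesis of Lemma 4 holds with

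$$\mathbb P(\mathcal E)\,\delta\le\delta_0:=\frac{2^{L'}J\,(3QNT+s)}{(BN)^2}. \tag{12}$$

By (11), $\mathbb P(\mathcal E)\sigma\le2/L'+o(1)$. Apply Lemma 4 on $\mathcal E$ and Lemma 1(c) on $\mathcal E^c$. For every tame $\xi$,

$$D(\xi S|S)\le\epsilon+o(1),\qquad \epsilon:=\frac{18}{L'}+\frac{2\delta_0}{\eta}+\frac\eta4+\frac{J+4^{L'}}{B}. \tag{13}$$

*3) The desired signal is hidden:* Lemma 1(a), (b) and (d) give

$$\begin{aligned}D(H_{k,k}X_k|S_k)\le{}&D(X_k|G_k)+D(G_k|G_{r_1}+\dots+G_{r_q})\\&+\sum_{i=1}^qD(H_{k,k}G_{r_i}|S)+D(S|S_k)+o(1).\end{aligned} \tag{14}$$

We bound the four terms in turn, omitting $o(1)$.

- By (9) and (6), the first is at most $J\,(30/L+(Q+1)/B)$.
- The second is the $(q+1)$-th increment of $a\mapsto\mathcal I(G_{r_1}+\dots+G_{r_a})$, because $k$ is one more uniform index independent of the family $(G_m)$. The increments are nonincreasing by Lemma 1(a), and they sum to at most $1$. This term is therefore at most $1/q$.
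- In the third, take $\xi=H_{k,k}H_{k,r_i}^{-1}$. By (11), (13) and Lemma 1,
$$D(H_{k,k}G_{r_i}|S)\le D(\xi H_{k,r_i}G_{r_i}|\xi S)+D(\xi S|S)\le 1/L'+\epsilon .$$
- By (8) and Lemma 1(a), the fourth is at most $2M/J\le1/q$.

Combine (14) with (7) averaged over $k$, and insert the values of the parameters. This yields

$$\frac{\sum_kR_k}{BN\log P}\le\frac{17}{4q}+\frac{J(Q+1)+q(J+4^{L'})}{B}+2q^3\delta_0+o(1). \tag{15}$$

The two middle terms add up to at most $3/(4q)$ under (3), if $C_q$ is a suitable fixed polynomial in $q$, $J$ and $Q$. Since $\log Q=O(L)=\exp(O(q^2))$, the theorem follows. ∎

## IV. CHANNEL ESTIMATION AND THE CRITICAL CLUSTER SIZE

We now count the overhead of known schemes. The first bound below uses ergodic alignment [6], with the channel information multicast to the receivers. The second uses zero-forcing with training, as in [3], [21].

*Theorem 2:* For every integer $1\le B'\le B$,

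$$d_{\rm fdd}\ge\frac{B'}{2B}\Big(1-\frac{B'(B'+1)N}{T}\Big),\qquad d_{\rm net}\ge\frac{B'}{B}\Big(1-\frac{B'N}{T}\Big). \tag{16}$$

If each cell contains $N$ single-antenna users, the second bound is unchanged, and the first holds with $B'N+(B'N)^2$ in place of $B'(B'+1)N$.

*Proof:* See Appendix E. ∎

*Corollary 1:* Consider a sequence of systems with $T/N\to\infty$ and $B\ge2$.

1. If $B^2N/T\to0$, then $d_{\rm fdd}\to1/2$.
2. We have $d_{\rm fdd}\to0$ if and only if $B^2N/T\to\infty$. The same is true of $d_{\rm genie}(0)$.
3. If $B^2N/T\to\infty$ and $BN/T\to0$, then $d_{\rm net}\to1$ while $d_{\rm fdd}\to0$.

*Proof:* For the first claim, take $B'=B$ in (16). The converse follows by summing over pairs of cells, since the two-user $N\times N$ interference channel has $N$ DoF [22].

For the second, if $B^2N/T\to\infty$, then $B\to\infty$ and Theorem 1 applies. Along a subsequence on which $B^2N/T$ is bounded, take $B'=\min\{B,\lfloor\sqrt{T/N}/2\rfloor\}$. Then (16) gives $d_{\rm fdd}\ge B'/(4B)$, which is bounded away from zero.

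The third claim follows from the second and from (16). ∎

The converse also limits partial data sharing.

*Corollary 2:* Suppose that data are shared only within disjoint groups of $g$ cells, where $g$ divides $B$. If the DoF per antenna exceed $5/q$, in either system of Section II-B with $s=0$, then

$$g>\frac{B}{C_q}\min\Big\{1,\frac{BN}{T}\Big\}. \tag{17}$$

*Proof:* Merge each group into one cell with $gN$ transmit and $gN$ receive antennas, which can only increase capacity. One of the conditions (3) must then fail. ∎

Thus, when $B$ is of order $T/N$, a constant fraction of the DoF requires sharing data within a constant fraction of the cluster.

*Remark 1:* In [3], the numbers of antennas and users per cell are fixed multiples of $\tau T$, where $\tau$ is a constant. Taking $N$ to be the larger of the two embeds that system in ours. Since $C_q$ does not depend on $N$, Theorem 1 holds uniformly in this large-system regime, with the high-SNR limit taken first. Joint transmission is efficient up to order $1/\tau$ cells. No scheme without data sharing is efficient beyond order $1/\sqrt\tau$ cells.

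## V. CONCLUSIONS

Once the acquisition of channel knowledge is counted, interference alignment cannot replace data sharing. The largest cluster that retains a constant fraction of its DoF has order $\sqrt{T/N}$ cells without data sharing, while joint transmission reaches order $T/N$ cells. Better CSIT does not change the first threshold. To exploit a number of antennas comparable to the coherence length, a constant fraction of them must share the users' data, whether they are co-located or distributed.

Several questions remain open. Theorem 1 locates the threshold, but its decay beyond the threshold is only doubly logarithmic and is unlikely to be sharp. There the sum DoF are at least of order $\sqrt{NT}$, and we prove only that they are $o(BN)$. For single-antenna users, our lower and upper thresholds differ by a factor $\sqrt N$. Finally, the results concern high SNR, and they exclude feedback of received data symbols, through which the BSs could learn each other's messages.

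## APPENDIX A
## PROOF OF LEMMA 1

Rule (a) follows from data processing and the identity $D(U+U'|V)=D(U|V)+D(U'|U+V)$. For (b),

$$D(U|S)\le D(U+V|S)=D(V|S)+D(U|V+S)\le D(V|S)+D(U|V).$$

For (c), the Gaussian entropy bound gives, for each realized law and $P\ge1$,

$$I(U;U+Z)\le\nu+NT\sum_t\log(1+\mathbb E_U\|U[t]\|^2/P).$$

Next, let the Gaussian noises $Z,Z'$ be independent of each other and of a pair $(U,F)$. Then

$$I(U;\rho F+Z)\le I(U;F+Z')+h(Z-\rho Z')-h(Z). \tag{18}$$

This holds because $I(U;\rho F+Z\,|\,F+Z')$ is at most the last difference. With $F=U+V$ and standard $Z'$, that difference is $T\sum_t\log\det(\mathbf I+\rho[t]\rho[t]^*)$. Its mean is $O(n)$, which proves (d).

For (e), observe one sample of $V$ through the two channels $\rho V+S+Z$ and $\rho'V+S+Z$, with independent noises. The joint information is at most the sum of the individual informations. The difference of the outputs is $(\rho-\rho')V$ plus a sample of $S+S$ plus Gaussian noise of variance two. Inequality (18), with the identity multiplier, restores unit variance at a cost $O(n)$.

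For (f), put $\mathbf M=(\rho^*\rho+\mathbf I/P)^{-1}$ blockwise, and let $Z,Z'$ be standard. Subtracting a linear estimate gives

$$I(V;V+Z)\le I(V;\rho V+Z')+h(E)-h(Z),$$

where

$$E=V+Z-\mathbf M\rho^*(\rho V+Z')=\mathbf MV/P+Z-\mathbf M\rho^*Z'.$$

In the singular basis of $\rho[t]$, the mean squared norm of $(\mathbf I+\mathbf M[t])^{-1/2}E[t]$ is at most $2NT+\mathbb E_V\|V[t]\|^2/P$. Hence

$$h(E)-h(Z)\le\sum_t\Big[T\log\det(\mathbf I+\mathbf M[t])+NT\log\big(2+\mathbb E_V\|V[t]\|^2/P\big)\Big].$$

Averaging proves (f). ∎

## APPENDIX B
## PROOF OF LEMMA 2

In this appendix $X_m$ is the codeword itself. Discrete entropies $\mathsf H$ and informations $\mathsf I$ are divided by $\nu$. We use two standard inequalities for independent discrete variables [17], [18]:

$$\mathsf H(a+b+c)-\mathsf H(a+b)\le\mathsf H(a+c)-\mathsf H(a),\qquad \mathsf H(a-b)\le\mathsf H(a+c)+\mathsf H(b+c)-\mathsf H(c). \tag{19}$$

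*1) Discretization:* Let $X_m'$ be the codeword of an independent message $W_m'$ under the same $\Omega$. With $\lfloor\cdot\rceil$ denoting rounding to Gaussian integers, put

$$F_m=\lfloor H_{k,m}X_m\rceil,\qquad F_m'=\lfloor H_{k,m}X_m'\rceil,\qquad \tilde Y=\sum_mF_m.$$

The difference $Y_k-\tilde Y$ has bounded power per entry. Hence $I(W_k;Y_k|\tilde Y,\Omega_k,\Phi_k)\le h(Y_k-\tilde Y)-h(Z_k)=O(n)$. By Fano's inequality,

$$\mathsf I(W_k;\tilde Y|\Omega_k,\Phi_k)\ge R_k/(N\log P)-o(1). \tag{20}$$

The sum of $(1+\|v\|^2)^{-NT-1}$ over $v\in\mathbb Z[i]^{NT}$ is finite. A random vector in this lattice therefore has entropy at most $(NT+1)\mathbb E\log(1+\|v\|^2)+O(1)$ nats. Apply this in each block and use the power constraint. For large $P$, every signed sum of distinct variables among the $F_m,F_m'$ has $\mathsf H\le3$, also when the terms are chosen at random independently of the system.

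*2) Near independence:* Let $\tau_1,\dots,\tau_Q$ be a uniformly random list of distinct indices different from $k$. Put

$$U_i=F'_{\tau_i}-F_{\tau_i},\qquad\mathcal C=(\Omega_k,\Phi_k,\tau_1,\dots,\tau_Q).$$

The message $W_k$ is independent of $(\mathcal C,U_1,\dots,U_Q)$. The pairs $(\tau_i,U_i)$ are exchangeable, so both sequences

$$a_i=\mathsf H(U_{i+1}|\mathcal C,U_1,\dots,U_i),\qquad b_i=\mathsf H(\tilde Y|W_k,\mathcal C,U_1,\dots,U_i)$$

are nonincreasing in $[0,3]$. Let $w=2^L+1$ and $\theta=1/(L2^L)$. Among the $6/\theta$ consecutive windows of length $w$, one starts at an index $r$ with

$$a_r-a_{r+w}\le\theta,\qquad b_r-b_{r+w}\le\theta. \tag{21}$$

Put $\Pi=(\mathcal C,U_1,\dots,U_r)$. Given $\Pi$, each of $U_{r+1},\dots,U_{r+w}$ has information at most $\theta$ with all the others in this window. By the chain rule, any $u$ of them have information at most $u\theta$ with the rest of the window.

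Let $s_u=\mathsf H(U_{r+1}+\dots+U_{r+u}|\Pi)\in[0,3]$. Choose $u\in\{1,2,4,\dots,2^{L-1}\}$ with $s_{2u}-s_u\le3/L$. Note that $u\theta\le1/(2L)$. Define

$$A_1=\sum_{i=1}^uU_{r+i},\qquad A_2=\sum_{i=u+1}^{2u}U_{r+i},\qquad\Theta_k=(\Pi,A_1+A_2).$$

This header has the form stated in the lemma. Let $C_1,C_2$ be drawn from the conditional law of $A_2$ given $\Theta_k$, independently of each other and of everything else. Let $S_k$ be the conditional law of $S=C_1-C_2$. It is symmetric. It is tame because $\Theta_k$ determines the channels of receiver $k$.

*3) The conditional law has small doubling:* We follow the argument of [18], [19], with conditioning on $\Pi$ understood. Put $\iota=\mathsf I(A_1;A_2)\le u\theta$, $A_1'=A_1+A_2-C_1$ and $F=A_1-C_1=A_1'-A_2$. Submodularity gives

$$\mathsf H(F)+\mathsf H(A_1,A_2,C_1)\le\mathsf H(F,A_1)+\mathsf H(F,A_2)=\mathsf H(A_1,C_1)+\mathsf H(A_1',A_2)\le4s_u.$$

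Since $\mathsf H(A_1,A_2,C_1)=2(2s_u-\iota)-s_{2u}$, it follows that $\mathsf H(F)\le s_{2u}+2\iota$.

Given $\Theta_k$, the variable $F$ determines and is determined by $A_2+C_1$. Moreover,

$$\mathsf H(A_1|\Theta_k)=\mathsf H(A_2|\Theta_k)=2s_u-\iota-s_{2u}. \tag{22}$$

Therefore

$$\kappa:=\mathsf H(A_2+C_1|\Theta_k)-\mathsf H(A_2|\Theta_k)\le2(s_{2u}-s_u)+3\iota\le7.5/L.$$

The second inequality in (19) gives $\mathsf H(A_2-C_2|\Theta_k)\le\mathsf H(A_2|\Theta_k)+2\kappa$. The first then gives

$$\mathsf H(S-A_1|\Theta_k)=\mathsf H(A_2+C_1-C_2|\Theta_k)\le\mathsf H(A_1|\Theta_k)+3\kappa.$$

Now let $E$ be a discrete signal such that $S$ is independent of $(E,A_1)$ given $\Theta_k$. The sum $E+S$ is a function of $(E,S)$ and also of $(S-A_1,E+A_1)$. These two pairs together determine $(E,S,A_1)$. By submodularity, conditionally on $\Theta_k$,

$$\mathsf H(E+S)\le\mathsf H(S-A_1)+\mathsf H(E+A_1)-\mathsf H(A_1|E).$$

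Hence

$$\mathsf H(E+S|\Theta_k)\le\mathsf H(E+A_1|\Theta_k)+\mathsf I(A_1;E|\Theta_k)+3\kappa. \tag{23}$$

This remains valid with additional conditioning on $W_k$, which is independent of $(\Theta_k,A_1,S)$.

*4) The desired signal stays visible:* Exchange $W_{\tau_i}$ and $W'_{\tau_i}$ for the indices in $A_1$. This preserves the joint law, fixes $(\Pi,W_k)$, and maps $\tilde Y$ to $\tilde Y+A_1$. Thus

$$\mathsf H(\tilde Y+A_1|\Theta_k,W_k)\le\mathsf H(\tilde Y+A_1|\Pi,W_k)=b_r.$$

Also, $\mathsf I(A_1;\tilde Y|\Theta_k,W_k)\le\mathsf H(\tilde Y|\Theta_k,W_k)-b_{r+w}$. By (21) and (23),

$$\mathsf H(\tilde Y+S|\Theta_k,W_k)\le\mathsf H(\tilde Y|\Theta_k,W_k)+\theta+3\kappa.$$

Since $\mathsf H(\tilde Y+S|\Theta_k)\ge\mathsf H(\tilde Y|\Theta_k)$ and $W_k$ is independent of $\Theta_k$, (20) yields

$$\mathsf I(W_k;\tilde Y+S|\Theta_k)\ge R_k/(N\log P)-30/L-o(1).$$

Revealing $\Omega$ and all other messages, which are independent of $W_k$, cannot decrease the left side. Therefore

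$$\mathsf I(X_k;F_k+S|\Theta_k,\Omega)\ge R_k/(N\log P)-30/L-o(1). \tag{24}$$

*5) The interferers are hidden:* Apply (23) to $E=U_{r+2u+1}$, and put $\tau=\tau_{r+2u+1}$. We have $\mathsf I(A_1;E|\Theta_k)\le\theta$ and

$$\mathsf H(E+A_1|\Theta_k)\le s_{u+1}\le s_{2u}+(u-1)\theta.$$

The last step follows by conditioning a sum of $2u$ terms on $u-1$ of them. Using $\mathsf H(S|\Theta_k)\ge\mathsf H(A_1|\Theta_k)$ and (22), we obtain

$$\mathsf H(E+S|\Theta_k)-\mathsf H(S|\Theta_k)\le2(s_{2u}-s_u)+2u\theta+3\kappa\le30/L.$$

Condition the first entropy further on $(\Omega,W_\tau)$. This gives

$$\mathsf I(X'_\tau;F'_\tau+S|\Theta_k,\Omega)\le30/L. \tag{25}$$

*6) Return to the Gaussian channel:* Consider the outputs $\lfloor HX\rceil+S$ and $HX+S+Z$, where $S$ is lattice-valued. They differ by a term of bounded power. Given the second, the first has entropy $O(n)$. Given the first, the second carries at most $h(HX-\lfloor HX\rceil+Z)-h(Z)=O(n)$ information about $X$. The two informations about $X$ thus differ by $O(n)$.

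Consequently, (24) gives (7), and (25) gives $D(H_{k,\tau}X_\tau|S_k)\le30/L+o(1)$. The law $S_k$ depends on the list only through $\tau_1,\dots,\tau_{r+2u}$, and $\tau$ is uniform outside these indices and $k$. There are at most $Q+1$ excluded indices, and Lemma 1(c) bounds their contribution. This proves (6). ∎

## APPENDIX C
## PROOF OF LEMMA 3

Fix $m$ and write $k_{J+1}=k$. Condition on $\Omega$, the headers and the indices. Let $\Gamma$ be an independent signal with i.i.d. $\mathcal{CN}(0,P)$ entries, and form

$$O_i=H_{k_i,m}\Gamma+S_{k_i}+Z,\qquad i=1,\dots,J+1,$$

with fresh samples of the two noises for each $i$. Let $\Gamma_m$ be the posterior law of $\Gamma$ given $O_1,\dots,O_J$. Let $G_m$ be the law of the difference of two independent samples from $\Gamma_m$. It is tame and symmetric, and its construction uses only the first $J$ indices and their headers.

Put $g_i=\mathbb E\,I(\Gamma;O_i|O_1,\dots,O_{i-1})/\nu$. The observations are independent given $\Gamma$ and the indices are exchangeable, so $g_i$ is nonincreasing. Removing the noises $S_{k_i}$ gives

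$$\nu\sum_{i\le J+1}g_i\le T\,\mathbb E\sum_t\log\det\Big(\mathbf I+P\sum_iH_{k_i,m}[t]^*H_{k_i,m}[t]\Big)=\nu+O(n).$$

Hence $D(H_{k,m}\Gamma_m|S_k)=g_{J+1}\le1/J+o(1)$. The same bound holds for $-\Gamma_m$, since $S_k$ is symmetric. Lemma 1(a) now gives (8).

For (9), let $X$ be an independent sample from $X_m$ and let $O=(O_1,\dots,O_J)$. Then

$$\nu D(X_m|G_m)\le\mathbb E\,I(X;X+\Gamma|O)=\mathbb E\,I(X;X+\Gamma)+\mathbb E\,I(X;O|X+\Gamma).$$

The first term is $O(n)$ by the power constraint. In the second, subtract $H_{k_i,m}(X+\Gamma)$ from $O_i$. This gives

$$I(X;O|X+\Gamma)\le\sum_{i\le J}\big[h(S_{k_i}+Z-H_{k_i,m}X)-h(S_{k_i}+Z)\big].$$

By the symmetry of $S_{k_i}$, the $i$-th term has mean $\nu D(H_{k_i,m}X_m|S_{k_i})$. ∎

## APPENDIX D
## PROOF OF LEMMA 4

*1) Writing $\xi$ as a quotient:* Let $\pi$ be the conditional law of $\Lambda$ given $\mathcal F$. Condition on $\mathcal F$ and $\xi$, and draw $\Lambda_1,\Lambda_2$ independently from $\pi$. Put $\Psi=\Lambda_1+\xi\Lambda_2$. Draw $(\Lambda_3,\Lambda_4)$ as a conditionally independent copy of $(\Lambda_1,\Lambda_2)$ given $\Psi$. Each $\Lambda_i$ has law $\pi$, and

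$$\xi\rho=\Lambda_1-\Lambda_3,\qquad\text{where }\rho=\Lambda_4-\Lambda_2. \tag{26}$$

Moreover, $h(\rho)\ge h(\Lambda_4|\Psi)=2h(\pi)-h(\Psi)$. The tameness of $\xi$ and the second moment of $\Lambda$ give $\mathbb E\,h(\Psi)\le O(n)$. Therefore

$$\mathbb E\,h(\rho)\ge-2\delta\,nN^2\log P-O(n). \tag{27}$$

*2) The multiplier $\rho$ is nearly invertible:* Put $a=\eta N$. On $\mathbb C^{N\times N}$ define

$$\omega(x)=\det\big(\mathbf I+(x^*x+\mathbf I/P)^{-1}\big)^a\,e^{-\|x\|^2}.$$

We estimate its integral as in [23]. For a standard Gaussian matrix $x$, the eigenvalues $\lambda_1\le\dots\le\lambda_N$ of $x^*x$ have density proportional to

$$\prod_{i<j}(\lambda_j-\lambda_i)^2\prod_je^{-\lambda_j}\le\prod_j\lambda_j^{2j-2}e^{-\lambda_j}.$$

It follows that

$$\int\omega\le O(1)\prod_{j=1}^N\int_0^\infty\lambda^{2j-2}\Big(1+\frac1{\lambda+1/P}\Big)^ae^{-\lambda}\,d\lambda\le P^{\sum_j(a-2j+1)_++o(1)}.$$

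By convexity, $\sum_j(a-2j+1)_+\le\int_0^\infty(a-2x)_+\,dx=a^2/4$. Nonnegativity of relative entropy now gives

$$\mathbb E\,h(\rho)\le-\sum_t\mathbb E\log\omega(\rho[t])+n\log\int\omega\le\big(-aN\ell(\rho)+a^2/4+o(1)\big)\,n\log P.$$

Comparing with (27),

$$\ell(\rho)\le2\delta/\eta+\eta/4+o(1). \tag{28}$$

*3) Invariance:* Since $S$ and $V$ are $\mathcal F$-measurable, replacing $\Lambda$ by any $\Lambda_i$ leaves the two terms of $\sigma$ unchanged. Lemma 1(b) gives $D(S|S)\le\sigma$, and so $D(S+S|S)\le2\sigma$. By Lemma 1(e), (b) and (26),

$$D(\rho V|S)\le4\sigma+o(1),\qquad D(\xi\rho V|S)\le4\sigma+o(1). \tag{29}$$

By (4) and Lemma 1(d), (f),

$$\mathcal I(S)\le\mathcal I(S+\Lambda V)\le\mathcal I(\Lambda V)+\sigma\le\mathcal I(\rho V)+\sigma+\ell(\rho)+o(1).$$

Using (4) again,

$$D(S|\rho V)=D(\rho V|S)+\mathcal I(S)-\mathcal I(\rho V)\le5\sigma+\ell(\rho)+o(1).$$

Finally, Lemma 1(b), (d) and (29) give

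$$D(\xi S|S)\le D(\xi S|\xi\rho V)+D(\xi\rho V|S)\le9\sigma+\ell(\rho)+o(1).$$

Together with (28), this proves (10). ∎

## APPENDIX E
## PROOF OF THEOREM 2

By silencing the other cells, we may assume $B'=B$. We may also assume that the bound in question is positive. The $BN$ pilots give an estimate $\tilde H$ of the whole channel matrix with mean squared error $O(1/P)$.

We use the following fact. Let $y=\mathbf Gx+w$, where $x$ has i.i.d. Gaussian entries of variance proportional to $P$ and is independent of $\mathbf G$, and where $\mathbb E\|w\|^2=O(1)$. The linear estimator of Appendix A gives

$$I(x;y|\mathbf G)\ge\mathbb E\log\det(\mathbf I+P\mathbf G^*\mathbf G)-O(1), \tag{30}$$

even if $w$ depends on $x$. For an $N\times N$ matrix whose singular values exceed $1/\log P$ with probability $1-o(1)$, this is at least $(1-o(1))N\log P$.

*1) Data sharing:* Let $v$ have i.i.d. $\mathcal{CN}(0,P/(BN))$ entries. If $\|\tilde H^{-1}\|\le\log P$, transmit $\tilde H^{-1}v/\log P$. Otherwise stay silent, which happens with probability $o(1)$.

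In an active block, each receive antenna observes its own entry of $v/\log P$ plus a term of bounded power. Not knowing whether the block is active costs at most $\log2$ nats per block. Each antenna thus obtains $(T-BN)(1-o(1))\log P$ nats per block.

*2) No data sharing:* Round the real coordinates of $\tilde H$ to multiples of $P^{-1/2}$, and call the result the *label* $\hat H$ of the block. If an entry exceeds $\log P$ in modulus, assign a special label and send no data. This has probability $o(1)$. There are at most $P^{(BN)^2(1+o(1))}$ labels, and all BSs know them immediately.

Group the blocks into long frames. During each frame, BS 1 multicasts the labels of the previous frame. By (30), each receiver can decode this message at rate $(1-o(1))N\log P$, using only its own pilots. This takes $B^2N+o(1)$ symbols per block on average.

Call two labels complementary if they agree on the direct links and are opposite on all cross links. Complementary labels have the same probability. In each block, the BSs repeat the data symbols of an earlier unpaired block of the frame with the complementary label, if one exists. Otherwise they send fresh Gaussian symbols. By the law of large numbers, all but an $o(1)$ fraction of the blocks are paired when the frames are long.

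Having decoded the labels, receiver $k$ adds the outputs of each pair and obtains $2\hat H_{k,k}x_k+w$, where $w$ has bounded mean power. By (30), each cell receives

$$(T-BN-B^2N)(1-o(1))\,N\log P$$

nats per pair of blocks. This proves the first bound in (16).

With single-antenna users, the labels are multicast at rate $(1-o(1))\log P$, which takes $(BN)^2+o(1)$ symbols per block. Each BS also precodes with the truncated inverse of $\hat H_{k,k}$, as in part 1. The two blocks of a pair have the same precoder, so the cancellation is unaffected. ∎
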